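\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\CA{{\mathcal A}}
\def\CB{{\mathcal B}}
\def\CN{{\mathcal N}}
\def\CO{{\mathcal O}}
\def\CS{{\mathcal S}}
\def\CZ{{\mathcal Z}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\begin{center}
\uppercase{\bf A Torelli Theorem for Critical Groups of Homology Covers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A finite connected graph $X$ of genus $g$ has a canonical cover $X_N$ with a free action of $(\ZZ/N\ZZ)^g$. We show that if $g\ge 3$ then the orders of the critical groups of $X_N$, for any infinite set of $N$, determine the lattice of integral flows on $X$, and that they determine $X$ itself if it is $3$-connected. Taking covers twice, we obtain a complete invariant of all graphs of genus at least two without leaves. This is an analogue of Torelli's theorem which uses nothing but numbers of spanning trees.
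\end{abstract}

\section{Introduction}

In the analogy between graphs and algebraic curves developed in \cite{BHN} and \cite{BN}, the role of the Jacobian is played by the critical group $K(X)$, a finite abelian group whose order is the number of spanning trees of $X$. When a group acts on a graph, the critical group is largely assembled from the critical groups of the quotients. Glass and Merino \cite{GM} showed this for a class of dihedral actions, following the theorem of Kani and Rosen \cite{KR}, and Mizuno \cite{Mi} has given relations among the orders for arbitrary finite groups. Here we go in the opposite direction, and ask whether a graph can be recovered from the critical groups of its Galois covers.

A curve is determined by its polarized Jacobian. The known counterpart for graphs uses the lattice of integral flows, which is $H_1(X,\ZZ)$ with the inner product it inherits from $\ZZ^{E(X)}$. It is due to Caporaso and Viviani \cite{CV} and to Su and Wagner \cite{SW}, after work of Artamkin \cite{Ar}.

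\begin{theorem}\label{T:CV}
Two graphs have isometric lattices of integral flows if and only if, after their bridges are contracted, they have isomorphic cycle matroids.
\end{theorem}

The critical group is only the discriminant group of this lattice, and it remembers much less.

\begin{example}
A plane graph and its dual have isomorphic critical groups \cite{CR}. For instance, the cube and the octahedron are both $3$-connected and share a critical group of order $384$.
\end{example}

We will see that the lost information reappears in the covers. If $X$ is a connected graph, let $X_N$ be its unramified Galois cover with group $H_1(X,\ZZ/N\ZZ)$. The genus of $X$ is the rank of $H_1(X,\ZZ)$, and a leaf is a vertex of degree one.

\begin{theorem}\label{T:main}
Let $X$ be a $3$-connected graph and let $Y$ be a connected graph without leaves. If $|K(X_N)|=|K(Y_N)|$ for infinitely many $N$, then $X\cong Y$.
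\end{theorem}

The lattice of flows cannot distinguish graphs with the same matroid. Critical groups of covers have no such limitation.

\begin{theorem}\label{T:all}
Let $X$ and $Y$ be connected graphs of genus at least two without leaves. Let $\ell$ be a prime larger than the number of vertices and the maximum degree of each graph. If $|K((X_\ell)_N)|=|K((Y_\ell)_N)|$ for infinitely many $N$, then $X\cong Y$.
\end{theorem}

The proof uses only the asymptotic behavior of these orders. As a result, a $3$-connected graph is determined by a rough approximation to a single one of them.

\begin{corollary}\label{C:single}
For each $3$-connected graph $X$ there are $k$ and $N_0$ such that
\[\left|\frac{|K(Y_N)|}{|K(X_N)|}-1\right|>N^{-k}\]
for all $N\ge N_0$ and all $3$-connected graphs $Y\not\cong X$.
\end{corollary}

Earlier reconstruction theorems start from more structured data. Griffith \cite{Gr} uses the critical group with its theta divisor. Labib and Lei \cite{LL} use $L$-functions matched by an isomorphism of critical groups, in the spirit of the theorem of Booher and Voloch \cite{BV} for curves. Rueckriemen \cite{Ru} uses spectra indexed by the characters of $H_1$. In our setting no correspondence between characters is given, and all characters of order dividing $N$ contribute to one integer. The closest precedent is Fried's theorem \cite{Fr} that a reciprocal polynomial in one variable with nonzero cyclic resultants is determined by their absolute values.

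Like Fried, we read information from the singularities of a generating function. The numbers $\log|K(X_N)|$ have an asymptotic expansion, whose first terms were found for discrete tori in \cite{CJK}. We write its Borel transform as a sum of periods of vanishing cycles, as in the work of Pham \cite{Ph}, with one term for each $v\in H_1(X,\ZZ)$. Many of these terms have branch points. If the expansions for $X$ and $Y$ agree then these branch points must cancel, and the point counting method of Pila and Zannier \cite{PZ} shows that so many coincidences can only come from an isomorphism of the homology lattices.

Section \ref{S:notation} introduces the Laplacian polynomial of a graph and proves that it is irreducible. Section \ref{S:growth} derives the expansion, and Section \ref{S:sing} locates the branch points. The results above are proved in Section \ref{S:compare}, and we close with some examples.

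\section{Notation and Technical Preliminaries}\label{S:notation}

All graphs are finite and connected. Loops and multiple edges are allowed, except that $3$-connected graphs are simple and have at least four vertices, and so have genus at least three. Let $X$ have genus $g$ and put $H=H_1(X,\ZZ)\subseteq\ZZ^{E(X)}$. Let $T=\Hom(H,\CC^*)$, and write $z^m$ for the value of $z\in T$ on $m\in H$. The Lie algebra of $T$ is $\mathfrak t=\Hom(H,\CC)$, and $\la s,y\ra$ is the pairing of $s\in H_\CC$ with $y\in\mathfrak t$. We fix dual Hermitian norms $|\cdot|$ on these two spaces.

The \emph{Laplacian polynomial} $P=P_X\in\ZZ[H]$ is the determinant of the Laplacian of $X$ twisted by the character $z$. Forman \cite{Fo} showed that
\begin{equation}\label{E:forman}
P(z)=\sum_F\prod_{C\subseteq F}(2-z^C-z^{-C}),
\end{equation}
where $F$ runs over the spanning subgraphs with exactly one cycle $C$ in each component. We write $p(y)=P(e^y)$ for $y\in\mathfrak t$.

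\begin{lemma}\label{L:basic}
The Laplacian polynomial has the following properties.
\begin{enumerate}[(a)]
\item $|K(X_N)|=|K(X)|\,N^{-g}\prod_{z^N=1,\,z\ne1}P(z)$.
\item $P(z^{-1})=P(z)$. On the compact torus in $T$ we have $P\ge0$, with equality only at $z=1$.
\item The exponents of $P$ generate $H$. Each has entries in $\{0,\pm1\}$ and is supported on a disjoint union of cycles.
\item $-p(y)=q(y)+r(y)$, where $r(y)=O(|y|^4)$ and $q$ is $|K(X)|$ times the quadratic form dual to that of the lattice of flows. In particular, $\det q=|K(X)|^{g-1}$.
\item $\log|K(X_N)|=O(N^g)$, and if $g\ge2$ then $\log_2|K(X_N)|\ge(N-1)^2N^{g-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the matrix-tree theorem after decomposing the functions on $X_N$ into characters. Every cycle lies in a connected spanning subgraph with no other cycle, so (b) follows from (\ref{E:forman}). So does the description of the exponents. If they generated a proper subgroup, then $P$ would have a second zero on the compact torus.

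For (d), let the rows of $M$ be a basis of $H$, so that $\det MM^t=|K(X)|$. By (\ref{E:forman}), $q(y)$ is the sum of $\la C,y\ra^2$ over the connected subgraphs $F$. By the Cauchy--Binet formula this is $\det(MM^t+yy^t)-\det MM^t$, which equals $|K(X)|\,y^t(MM^t)^{-1}y$.

The upper bound in (e) follows from (a). On the compact torus, $P$ is at least the sum of $2-z^C-z^{-C}$ over a basis of fundamental cycles, which is the polynomial of a bouquet of $g$ loops. Hence $X_N$ has at least as many spanning trees as the grid $\{0,\ldots,N-1\}^g$. One obtains a spanning tree of the grid by joining each nonzero point to any neighbor closer to the origin, and $(N-1)^2N^{g-2}$ of the points offer at least two choices.
\end{proof}

From now until the proof of Theorem \ref{T:general} we assume that $g\ge3$, so that $q$ is irreducible over $\CC$.

\begin{lemma}\label{L:irred}
If $H'$ is a lattice containing $H$ with finite index, then $P$ is irreducible in $\CC[H']$.
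\end{lemma}

\begin{proof}
Since $q$ is irreducible, exactly one irreducible factor $F$ of $P$ vanishes at the identity, and the Hessian of $F$ there is nondegenerate. Thus its Newton polytope $\CN(F)$ has dimension $g$, and $F^*(z)=\overline F(z^{-1})$ equals $cz^mF$ for some $c$ and $m$. On the compact torus $F$ has finitely many zeros, and removing them does not change the first cohomology. So $F$ has a winding class $k\in H'$, and $m=-2k$. After multiplying $F$ by a unit we may assume that $F^*=F$. Then $\CN(F)$ is symmetric about the origin.

Suppose first that $H'=H$. If $e$ is not a bridge, then $\CN(F)$ has width at least $2$ in the coordinate $e$, while $\CN(P)$ has width at most $2$. Hence $P/F$ has width zero in every coordinate and is a unit.

In general, the character group of $H'/H$ permutes the factors of $P$ transitively. If there is more than one factor, we may therefore assume that $H'/H$ has prime order $\ell$ and that $P$ is a constant times the product of the $\ell$ conjugates of $F$. Then $\CN(P)=\ell\CN(F)$, so the vertices of $\CN(P)$ lie in $\ell H'$ and are proportional to each other modulo $\ell$. By Lemma \ref{L:basic}(c) they all have the same support. As they span $H_\RR$, the graph has exactly $g$ cycles $C_i$, and these are disjoint.

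In this case $P$ is a strictly increasing function of each of the quantities $2-z^{C_i}-z^{-C_i}\in[0,4]$. It therefore attains its maximum on the compact torus only once, as it does its minimum. Also $\CN(P)=[-1,1]^g$, which forces $\ell=2$. So $F=a+F_1$ with $a$ constant and $F_1$ supported on $\{\pm\frac12\}^g$, and $P=c(a^2-F_1^2)$. The real function $F_1$ changes sign, so it has infinitely many zeros, and each of them is a global extremum of $P$. This is a contradiction.
\end{proof}

We let $V\subset T$ be the irreducible hypersurface $P=0$. It has an ordinary double point at $1$, so it does not lie in a coset of a proper algebraic subgroup.

\section{Growth of the Critical Groups}\label{S:growth}

In this section we express the growth of $|K(X_N)|$ in terms of the hyperplane sections of $p=0$ near the origin. Let $q^*$ be the form on $H_\CC$ dual to $q$, and suppose that $q^*(s)\ne0$. Choose coordinates $y=(y_0,\ldots,y_{g-1})$ in which $q=\sum y_j^2$ and $\la s,y\ra=\|s\|y_0$, where $\|s\|^2=q^*(s)$. When $s$ is real, we take real coordinates and $\|s\|>0$. For $\nu$ in the unit sphere $S^{g-2}\subset\RR^{g-1}$ we have
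\[-p(y_0,iy_0t\nu)=y_0^2\bigl(1-t^2+\eta(t,\nu,y_0)\bigr),\]
where $\eta$ is even in $y_0$ and is $O(y_0^2)$. For small $y_0$ the second factor has a unique zero $t=\rho(\nu,y_0)$ near $1$.

\begin{definition}
For small $u$, set $y_0=u/\|s\|$. The \emph{vanishing sphere} $\delta(s,u)$ consists of the points $(y_0,iy_0\rho(\nu,y_0)\nu)$. The volume that it encloses is
\[\phi(s,u)=\frac{y_0^{g-1}}{\|s\|}\int_{S^{g-2}}\int_0^{\rho(\nu,y_0)}t^{g-2}\,dt\,d\nu=\sum_{k\ge0}\phi_k(s)u^{g-1+2k}.\]
\end{definition}

By Stokes' theorem, $\phi(s,u)=\int_{\delta(s,u)}\beta_s$. Here $\beta_s$ is a polynomial $(g-2)$-form on $\mathfrak t$, holomorphic in $s$, for which $\la s,dy\ra\wedge d\beta_s$ is a fixed constant volume form. For real $s$ the function $\phi$ depends only on $p$ and $s$. For complex $s$ it is well defined up to sign and is locally holomorphic in $(s,u)$. We have $\phi(ts,tu)=t^{-1}\phi(s,u)$ for $t>0$. It follows that there is a $c_0>0$ such that, for real $s$, the function $\phi(s,\cdot)$ is holomorphic on $|u|<c_0|s|$ and satisfies
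\begin{equation}\label{E:tail}
\phi(s,u)-\phi_0(s)u^{g-1}=O(|u|^{g+1}|s|^{-g-2})
\end{equation}
there. In particular, the following series converges near $u=0$:
\[B_X(u)=\sum_{v\in H\setminus 0}\bigl(\phi(v,u)-\phi_0(v)u^{g-1}\bigr).\]

\begin{lemma}\label{L:fourier}
For $k\ge1$ and real $\theta$, let $f_k(\theta)$ be the homogeneous term of degree $2k$ in the expansion of $\log P(e^{i\theta})-\log q(\theta)$ at $0$. For real $s\ne0$, its Fourier transform is
\[\widehat f_k(s)=-2\pi\,(g-1+2k)!\,\phi_k(s).\]
\end{lemma}

\begin{proof}
Let $h_j$ be the homogeneous part of $r^j$ of degree $2k+2j$. Since $P(e^{i\theta})=q(\theta)-r(i\theta)$, we have $f_k=-\sum_{j=1}^k\frac1jh_j(i\theta)q(\theta)^{-j}$. Let $\Gamma$ be the cone of points $(y_0,iw)$ with $w\in\RR^{g-1}$ and $y_0>\sqrt{w\cdot w}$. We recall two classical identities of meromorphic functions of $\lambda$ (see \cite{GS} and \cite{Ri}):
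\begin{eqnarray*}
\int_{\RR^g}q(\theta)^\lambda e^{-i\la s,\theta\ra}d\theta&=&2^{2\lambda+g}\pi^{g/2}\,\frac{\Gamma(\lambda+g/2)}{\Gamma(-\lambda)}\,q^*(s)^{-\lambda-g/2},\\
\int_\Gamma q(y)^\lambda e^{-\la s,y\ra}dy_0\,dw&=&2^{2\lambda+g-1}\pi^{g/2-1}\,\Gamma(\lambda+1)\Gamma(\lambda+g/2)\,q^*(s)^{-\lambda-g/2}.
\end{eqnarray*}
The first expression is $-2\sin\pi\lambda$ times the second. Both identities hold as $s$ varies near the given point with $\Gamma$ fixed, so we may apply $h_j(-\partial_s)$. If $A_j(\lambda)$ is the Fourier transform of $h_j(i\theta)q^{\lambda-j}$ at $s$, we find that
\begin{equation}\label{E:sine}
A_j(\lambda)=-2(-1)^j\sin\pi\lambda\int_\Gamma h_j\,q^{\lambda-j}e^{-\la s,y\ra}dy_0\,dw.
\end{equation}
The function $A_j$ is holomorphic at $\lambda=0$ because $h_jq^{\lambda-j}$ is locally integrable for small $\lambda$.

Next consider
\[\int_{S^{g-2}}\int_0^{\rho(\nu,y_0)}(1-t^2+\eta)^\lambda t^{g-2}\,dt\,d\nu=\sum_k I_k(\lambda)y_0^{2k}.\]
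Rescaling $t$ so that the upper limit is $1$ shows that $I_k$ is holomorphic for $\mathrm{Re}\,\lambda>-1$. When $\mathrm{Re}\,\lambda>2k$ we may differentiate $2k$ times in $y_0$ without producing boundary terms, so that $I_k$ is computed by the binomial expansion. Writing the integral over $\Gamma$ in the variables $y_0,t,\nu$ then gives
\[\Gamma(2\lambda+2k+g)\,\|s\|^{-2\lambda-2k-g}I_k(\lambda)=\sum_{j=1}^k\binom\lambda j\int_\Gamma h_j\,q^{\lambda-j}e^{-\la s,y\ra}dy_0\,dw.\]
We continue this identity to $\lambda=0$. The left side becomes $(g-1+2k)!\,\phi_k(s)$. Since $\binom\lambda j\sim(-1)^{j-1}\lambda/j$, equation (\ref{E:sine}) shows that the right side becomes $\sum_jA_j(0)/(2\pi j)=-\widehat f_k(s)/2\pi$.
\end{proof}

\begin{theorem}\label{T:expansion}
There is an asymptotic expansion
\[\log|K(X_N)|\sim aN^g+b\log N+c+\sum_{k\ge1}a_kN^{-2k},\]
where $a$ is the mean of $\log P$ on the compact torus. Moreover, for some constant $\kappa_X\ne0$,
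\[\sum_{k\ge1}\frac{a_k\,u^{g-1+2k}}{(g-1+2k)!}=\kappa_XB_X(u).\]
\end{theorem}

\begin{proof}
Let $\chi=\chi_0(q(\theta))$ be a smooth cutoff function of small support which equals $1$ near $0$. For any $M>g$ we can write
\[\log P(e^{i\theta})=\chi\log q+\sum_{k=1}^M\chi f_k+R_M\]
with $R_M$ of class $C^{2M}$ on the torus. By Lemma \ref{L:basic}(a), we must sum this over the nonzero $N$-torsion points.

The term $R_M$ contributes $N^g$ times its mean, up to $O(N^{g-2M})$. The Fourier transform of $\chi f_k$ differs from $\widehat f_k$ by a rapidly decreasing function at infinity, and $\widehat f_k$ is homogeneous of degree $-g-2k$. By Poisson summation, $\chi f_k$ contributes $N^g$ times its mean, plus $\kappa N^{-2k}\sum_{v\ne0}\widehat f_k(v)$, plus a rapidly decreasing error. Here $\kappa^{-1}$ is the volume of the torus.

Finally, the Mellin transform of $\chi_0(x)\log x$ decreases rapidly on vertical lines and has only a double pole at $0$, while the Epstein zeta function of $q$ has only a simple pole at $g/2$. By Mellin inversion, $\chi\log q$ contributes $N^g$ times its mean, a multiple of $\log N$, a constant, and a rapidly decreasing error. Lemma \ref{L:fourier} now gives the theorem.
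\end{proof}

\section{Branch Points of the Functions $\phi$}\label{S:sing}

We need two facts about the terms of $B_X$. We must know where they can be singular, and we must know that many of them do branch at a value coming from a smooth point of $V$.

Let $V^\circ$ be the smooth locus of $V$ and let $\widetilde V\subset\mathfrak t$ be its preimage. By a \emph{slice} we mean a level set of $u=\la s,y\ra$ on $\widetilde V$. Choose a smooth projective variety $W\supset V^\circ$ such that $D=W\setminus V^\circ$ is a simple normal crossing divisor and the inclusion of $V^\circ$ in $T$ extends to a morphism $\pi:W\to(\mathbb P^1)^g$. The form $du$ descends to a section $\omega_s$ of $\Omega^1_W(\log D)$, whose zero set we call $Z_s$. Its residue along a component $E$ of $D$ is $\la s,n_E\ra$ for an integral vector $n_E$. A point of $W$ maps outside $T$ exactly when it lies on some $E$ with $n_E\ne0$.

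A Hermitian metric on the logarithmic tangent bundle gives a smooth vector field $\xi$ on $W\setminus Z_s$ which is tangent to $D$, depends continuously on $s$, and has $\omega_s(\xi)=1$. Given a path $u(t)$, the flow of $u'(t)\xi$ preserves $V^\circ$ and carries cycles from one slice to the next. It exists for as long as the trajectories stay away from $Z_s$. The integral of $\beta_s$ over a $(g-2)$-cycle in the smooth part of a slice is a holomorphic germ in $(s,u)$, and moving the cycle continues this germ analytically.

\begin{lemma}\label{L:possible}
For each nonzero $w\in H$ there is a finite set $\Sigma_w\subset\CC^*$ such that $\phi(w,\cdot)$ continues along every path from $0$ on which $e^u$ subsequently avoids $\Sigma_w$. There are finitely many semialgebraic maps $x_\mu$ from subsets of $H_\RR$ to $T$, each taking values either in $V$ or in a proper subtorus, such that every element of every $\Sigma_w$ has the form $x_\mu(w)^w$.
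\end{lemma}

\begin{proof}
For each stratum $S$ of $(W,D)$, let $L_S\subseteq H_\RR$ be the rational subspace on which $\la\cdot,n_E\ra$ vanishes for all $E\supseteq S$. If $Z_w$ meets $S$ then $w\in L_S$. In that case $z^w$ is a holomorphic unit near $S$, and it is constant on each connected component of $Z_w\cap S$. Let $\Sigma_w$ be the finite set of its values on $Z_w$. Along a trajectory we have $z^w=e^{u(t)}$, so the trajectory cannot approach $Z_w$ while $e^u$ avoids $\Sigma_w$.

The sets $Z_w\cap S$ with $w\in L_S$ form a semialgebraic family, so finitely many semialgebraic sections meet all of their components. If $L_S=H_\RR$, we compose these sections with $\pi:S\to V$. Otherwise we compose them with the map $S\to\Hom(L_S\cap H,\CC^*)$, and regard the target as a proper subtorus of $T$ by choosing a complement to $L_S\cap H$ in $H$.
\end{proof}

To produce branch points we allow $s$ to be complex. If $\la s,n_E\ra\ne0$ whenever $n_E\ne0$, then $\pi(Z_s)$ is a complete subvariety of $T$ and is therefore finite. We may choose a nonempty Zariski open set $\CS\subset H_\CC$ of such $s$, on which $q^*\ne0$, so that the sets $\pi(Z_s)\cup\{1\}$ form a finite unramified cover of $\CS$ and each sheet lies either inside or outside $V^\circ$.

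\begin{definition}
For $s\in\CS$, a point $y\in\mathfrak t$ is \emph{special} if $e^y\in\pi(Z_s)\cup\{1\}$, and it is \emph{regular} if in addition $e^y\in V^\circ$. Its \emph{value} is $u_y=\la s,y\ra$. We say that $s$ is \emph{separating} if distinct special points have distinct values.
\end{definition}

The regular points are exactly the critical points of $u$ on $\widetilde V$. Each special point is locally a holomorphic function of $s$. Since $\omega_s$ kills the tangent space of the stratum at a point of $Z_s$, we have $\la s,dy\ra=0$, and so
\begin{equation}\label{E:du}
du_y=\la ds,y\ra.
\end{equation}
In particular, the separating points are locally the complement of countably many complex hypersurfaces.

The values $u_y$ are typically dense in $\CC$, but the next lemma shows that only finitely many of them affect a given path. It is a form of the support property of Kontsevich and Soibelman \cite{KS}. Fix a small closed ball $\CB\subset\CS$ and an $\epsilon>0$ such that distinct special points are more than $4\epsilon$ apart for all $s\in\CB$. Let $B_y$ be the ball of radius $\epsilon$ about $y$. A \emph{period based at $y$} is the germ in $(s,u)$ defined by a cycle in a slice which is contained in $B_y\setminus\{y\}$. For small $u\ne0$, the germ of $\phi$ is a period based at $0$.

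\begin{lemma}\label{L:support}
There is a constant $C$ with the following properties. Let $s\in\CB$, let $\psi$ be a period based at $y$, and let $\gamma$ be a path of length $l$ starting where $\psi$ is defined.
\begin{enumerate}[(a)]
\item If $\gamma$ avoids the values of the special points within distance $Cl$ of $y$, then $\psi$ continues along $\gamma$.
\item Suppose that $s$ is separating, and that $\gamma$ ends at $u_{y'}$ and otherwise avoids those values. Let $j\in\ZZ$. Then the change in the continuation of $\psi$ after $j$ turns around a sufficiently small circle about $u_{y'}$ is a period based at $y'$. It is zero unless $|y'-y|\le Cl$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coordinates of $dy$ are logarithmic forms on the compact space $W$. Hence $|dy(\xi)|$ is bounded by a constant $C/2$ outside the balls around the special points. At least half of the distance between two special points lies outside their two balls. So a trajectory over $\gamma$ which starts in $B_y$ stays in a bounded set, and it can enter $B_{y'}$ only if $|y'-y|\le Cl$. It can approach $y'$ itself only if $\gamma$ reaches $u_{y'}$. This proves (a) and the last claim of (b).

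For the rest of (b), let $\Delta$ be a small disc about $u_{y'}$ and let $\sigma$ be the transported cycle over a point of its boundary. In the bounded region that the trajectories can reach, $y'$ is the only special point whose value can lie in $\Delta$. At distance more than $\epsilon/4$ from $y'$, the flow along the radii of $\Delta$ therefore trivializes the family of slices, and it moves points by an amount that tends to zero with the radius of $\Delta$. Lift the rotation of $\Delta$ using this trivialization at distance more than $3\epsilon/4$ from $y'$, using $\xi$ at distance less than $\epsilon/2$, and using a convex combination in between. After $j$ turns we obtain a map $h$ which fixes the points of $\sigma$ at distance more than $7\epsilon/8$ and keeps the other points in $B_{y'}$. Thus $h\sigma-\sigma$ is homologous to a cycle in $B_{y'}$.
\end{proof}

We call a path from $0$ \emph{active} if it ends at the value of a regular point, and if $\phi$ continues along it up to the endpoint and has nontrivial monodromy around small circles there. We stress that the monodromy is that of a germ in both variables $(s,u)$. We first find active paths close to the quadric $q^*=0$.

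\begin{lemma}\label{L:seed}
There is an active path for every $s$ in some nonempty open subset of $\CS$.
\end{lemma}

\begin{proof}
For a general vector $e$ with $q(e)=0$, the numbers $\la m,e\ra$ are distinct as $m$ runs over the exponents of $P$, so $p(te)$ is not identically zero. Hence there is a least degree $n\ge4$ in which the homogeneous part of $p$ is not divisible by $q$. We can then choose coordinates $(a,b,w)\in\CC\times\CC\times\CC^{g-2}$ in which $q=ab-w\cdot w$ and $-p=qU+R$, where $U(0)=1$, the function $R$ vanishes to order $n$, and the coefficient of $a^n$ in $R$ is $1$.

Define $s_t$ by $\la s_t,y\ra=b+t^{n-2}a$, and rescale $(a,b,w,u)$ by $(t,t^{n-1},t^{n/2},t^{n-1})$. Then $u=a+b$, and as $t\to0$ the function $-t^{-n}p$ converges locally uniformly to $ab-w\cdot w+a^n$. The slices of the limiting hypersurface are
\[w\cdot w=a(u-a+a^{n-1}).\]
Let $u_c$ be the maximum of $a-a^{n-1}$ on $[0,1]$. For $0<u<u_c$, let $a_1<a_2$ be the solutions of $a-a^{n-1}=u$ in $(0,1)$. The vanishing sphere $\delta$ is given by $0\le a\le a_1$ with $w$ real. At $u=u_c$ the function $u$ has a nondegenerate critical point on the smooth part of the hypersurface. Its vanishing cycle $\delta'$ is given by $a_1\le a\le a_2$ with $w$ imaginary.

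These two spheres meet transversally in one point. By the Picard--Lefschetz formula, a turn around $u_c$ changes $\delta$ by $\pm\delta'$, and $\delta'$ encloses a nonzero volume. All of this takes place in a compact set and involves only nondegenerate singularities. It therefore persists for small $t\ne0$ and all $s$ near $s_t$.
\end{proof}

The sum $B_X$ involves only real $s$, which are far from the quadric. We now show that active paths cannot escape to infinity as $s$ moves.

\begin{lemma}\label{L:propagate}
There is an active path for every separating $s$.
\end{lemma}

\begin{proof}
For separating $s$, let $d(s)\in(0,\infty]$ be the infimum of the lengths of active paths. Fix such an $s$ in the interior of $\CB$ and a large number $L$. Let $F$ be the finite set of values $u_y$ with $|y|\le CL+1$. By Lemma \ref{L:support}, $\phi$ continues along all paths from $0$ of length less than $L$ which subsequently avoid $F$, and we need only consider active paths whose interiors avoid $F$.

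As $s'$ varies near $s$, the points of $F$ remain distinct. Their motion extends to a continuous family of homeomorphisms of $\CC$ whose bi-Lipschitz constants tend to $1$ as $s'\to s$. Given a path of length less than $L/2$, the continuation of $\phi$ along its image exists for all $s'$ in a fixed neighborhood of $s$ and is holomorphic in $s'$. So the path is active at $s$ if and only if its image is active at $s'$. It follows that $d$ is continuous as a map to $(0,\infty]$.

Suppose that $d(s)<L/2$. Any path can be pulled tight in $\CC\setminus F$ to a polygonal line with vertices in $F$, which goes around each vertex on an arbitrarily small arc. Only finitely many such polygons have length less than $L$, so $d(s)$ is the length of an active one. Call a vertex a corner if the direction of the polygon changes there. Let $y_0=0$, let $y_1,\ldots,y_{n-1}$ be the special points whose values are the successive corners, and let $y_n$ correspond to the endpoint. We claim that
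\begin{equation}\label{E:sides}
|y_i-y_{i-1}|\le C\,|u_{y_i}-u_{y_{i-1}}|\qquad(1\le i\le n).
\end{equation}

Let $T_i$ denote continuation along the arc at the $i$th corner. Let $T_i'$ denote continuation along the arc with the same ends and with angle less than $\pi$ in absolute value. If one or more of the $T_i$ are replaced by $T_i'$, then the path can be shortened by cutting a corner, so it is no longer active. Therefore, replacing every $T_i$ by $T_i-T_i'$ does not alter the change produced by the final turn, and that change is still nonzero. On the other hand, Lemma \ref{L:support}(b) shows inductively that after applying $T_i-T_i'$ we have a period based at $y_i$. By the same lemma, this period vanishes unless (\ref{E:sides}) holds for that $i$, and the final change vanishes unless (\ref{E:sides}) holds for $i=n$. This proves the claim.

Now move $s$ to a nearby separating point $s'$. Vertices that are not corners affect the length of the polygon only to second order. By (\ref{E:du}) and (\ref{E:sides}),
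\[d(s')\le d(s)+C\,|s'-s|\,d(s)+O(|s'-s|^2).\]
Since $d$ is continuous, Gronwall's inequality shows that on a segment of separating points in $\CB$ it is finite either everywhere or nowhere. The rays from $s$ which meet a complex hypersurface not containing $s$ fill a set of measure zero. Hence any two separating points in the interior of $\CB$ are joined by two such segments. As $\CS$ is connected, the result follows from Lemma \ref{L:seed}.
\end{proof}

\begin{theorem}\label{T:branch}
There are a nonempty open semialgebraic cone $\CO\subset H_\RR$, a semialgebraic map $x:\CO\to V^\circ$ with a continuous logarithm $y$, and a constant $C_1$, with the following properties.
\begin{enumerate}[(a)]
\item For each $s\in\CO$, the function $\phi(s,\cdot)$ continues along some path in the disc $|u|<C_1|s|$ to a branch point at $\la s,y(s)\ra$.
\item The image under $x$ of any nonempty open subset of $\CO$ is Zariski dense in $V$.
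\end{enumerate}
\end{theorem}

\begin{proof}
Countably many complex hypersurfaces cannot cover an open subset of $H_\RR$, so there is a real separating point $s_0$. Take an active path at $s_0$, and let $y(s)$ be the regular point at whose value it ends. As in the proof of Lemma \ref{L:propagate}, the path deforms with $s$. The change around its endpoint is a nonzero holomorphic germ in $(s,u)$, so it is a nonzero function of $u$ for all $s$ in some small real ball near $s_0$. Let $\CO$ be the cone over this ball and let $x=e^y$, which is an algebraic function of $s$, homogeneous of degree zero. Part (a) follows from the homogeneity of $\phi$.

Since $y(s)$ is a critical point of $\la s,\cdot\ra$ on a smooth hypersurface, $s$ is a multiple of the logarithmic gradient of $P$ at $x(s)$. So the vectors $s$ for which $x(s)$ lies in a given proper subvariety of $V$ are contained in a variety of dimension less than $g$. This proves (b).
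\end{proof}

\section{Comparing Two Graphs}\label{S:compare}

Let $Y$ be a second graph of genus $g$, possibly equal to $X$, and put $H_Y=H_1(Y,\ZZ)$. Let $\CA(X,Y)$ be the set of isomorphisms $H\to H_Y$ which carry $P_X$ to a constant multiple of $P_Y$. It is finite by Lemma \ref{L:basic}(c). We will show that almost every coincidence between branch points for $X$ and for $Y$ is explained by an element of this set.

We use the theorem of Pila and Wilkie \cite{PW} in the form of \cite[Theorem 3.6]{Pi}. If $\CZ\subseteq\RR^n$ is definable in the o-minimal structure $\RR_{\rm an,exp}$, then there is a definable family of subsets of $\CZ$, called blocks, with two properties. Each block is an open subset of a semialgebraic set, and the integer points of $\CZ$ of size at most $R$ lie in $O(R^{1/2})$ blocks.

\begin{lemma}\label{L:count}
Let $x:\CO\to V$ be as in Theorem \ref{T:branch}, let $x'$ be one of the maps given by Lemma \ref{L:possible} for $Y$, and fix $C_2>0$. Call $v\in\CO\cap H$ exceptional if there is a $w\in H_Y$ with
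\[|w|\le C_2|v|,\qquad w\notin\CA(X,Y)v,\qquad x(v)^v=x'(w)^w.\]
Then the number of exceptional $v$ with $|v|\le R$ is $O(R^{g-1/2})$.
\end{lemma}

\begin{proof}
Choose bases of $H$ and $H_Y$, and let $\Log$ be the principal logarithm in each coordinate. Consider the definable set $\CZ$ of real triples $(s,w,k)$ such that $w\notin\CA(X,Y)s$ and
\begin{equation}\label{E:logs}
\la s,\Log x(s)\ra-\la w,\Log x'(w)\ra=2\pi ik.
\end{equation}
Each exceptional $v$ gives an integer point of $\CZ$ of size $O(|v|)$. By cell decomposition, the members of a definable family of subsets of $\RR^g$ which have empty interior contain $O(R^{g-1})$ integer points of size at most $R$, uniformly. So it suffices to show that the projection of each block to the coordinate $s$ has empty interior.

Suppose not. Then on some ball there are analytic semialgebraic functions $w(s)$ and $k(s)$ with $(s,w(s),k(s))\in\CZ$. Shrinking the ball, we may assume that $y=\Log x(s)$ and $y'=\Log x'(w(s))$ are analytic. Let $\Lambda$ be the lattice of pairs $(a,b)\in H\times H_Y$ for which $x^a(x')^{-b}$ is constant.

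We claim that $(s,w(s))\in\Lambda_\CC$. The algebraic functions $s,w,k,x,x'$ extend to regular maps on some smooth irreducible variety. Continuation around a loop in this variety adds an integral vector $2\pi i(n,n')$ to $(y,y')$, so (\ref{E:logs}) gives $\la s,n\ra=\la w,n'\ra$. If an integral pair $(a,b)$ satisfies all of these linear equations, then $x^a(x')^{-b}$ is a regular function with a single-valued logarithm, and so it is constant. This proves the claim.

Since $s$ fills an open set, the projection of $\Lambda$ to $H$ has rank $g$. By Theorem \ref{T:branch}(b), $\Lambda$ contains no nonzero pair $(a,0)$, so its rank is at most $g$. Thus $\Lambda_\QQ$ is the graph of an isomorphism $\alpha:H_\QQ\to(H_Y)_\QQ$, and $w(s)=\alpha s$. In particular the points $x'(w(s))$ do not lie in a proper subtorus, so they are zeros of $P_Y$. Also, there is a constant vector $y_*$ such that $\la m,y'\ra=\la\alpha^{-1}m,y\ra+\la m,y_*\ra$ for all $m\in H_Y$.

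Write $P_Y=\sum c_mz^m$ and $H'=H+\alpha^{-1}H_Y$. The polynomial
\[G=\sum_m c_m\,e^{\la m,y_*\ra}z^{\alpha^{-1}m}\in\CC[H']\]
vanishes at the points $e^{y(s)}$. By Lemma \ref{L:irred}, both $G$ and $P_X$ are irreducible in $\CC[H']$, and by Theorem \ref{T:branch}(b) they have a common hypersurface of zeros. Their Newton polytopes are both symmetric about the origin, so $G=cP_X$ for a constant $c$. Lemma \ref{L:basic}(c) now gives $\alpha H=H_Y$. Comparing the coefficients of $m$ and $-m$ shows that $e^{2y_*}=1$, and evaluating at the identity shows that $P_Y(e^{y_*})=0$. By Lemma \ref{L:basic}(b) we have $e^{y_*}=1$. Hence $\alpha\in\CA(X,Y)$, which contradicts the definition of $\CZ$.
\end{proof}

We can now prove the general form of our result.

\begin{theorem}\label{T:general}
Let $X$ and $Y$ be graphs, and assume that $X$ has genus at least three. The following are equivalent.
\begin{enumerate}[(1)]
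\item For every $k$, the ratio $|K(Y_N)|/|K(X_N)|$ is within $N^{-k}$ of $1$ for infinitely many $N$.
\item $|K(X_N)|=|K(Y_N)|$ for all $N$.
\item Some isomorphism $H_1(X,\ZZ)\to H_1(Y,\ZZ)$ carries $P_X$ to $P_Y$.
\end{enumerate}
If these conditions hold, then $X$ and $Y$ have isometric lattices of integral flows.
\end{theorem}

\begin{proof}
Assume (3). By Lemma \ref{L:basic}(d) we have $|K(X)|=|K(Y)|$, and the isomorphism is an isometry. Lemma \ref{L:basic}(a) then gives (2), which implies (1).

Assume (1). By Lemma \ref{L:basic}(e) the graphs have the same genus $g$. Their expansions in Theorem \ref{T:expansion} must agree term by term, so that near $u=0$ we have
\begin{equation}\label{E:equal}
\kappa_XB_X(u)=\kappa_YB_Y(u).
\end{equation}
Suppose that $\CA(X,Y)$ is empty. By (\ref{E:tail}) there is a $C_2$ such that, for every $v$, the terms of $B_X$ and $B_Y$ with $|w|>C_2|v|$ sum to holomorphic functions on the disc $|u|<C_1|v|$. The number of $v\in\CO\cap H$ with $|v|\le R$ grows like $R^g$. By Lemma \ref{L:count}, we may choose one which is not exceptional for any of the maps $x_\mu$ attached to $X$ or to $Y$.

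Put $u_*=\la v,y(v)\ra$, so that $e^{u_*}=x(v)^v$. Only finitely many points of the disc have $e^u\in\Sigma_w$ for some $w$ in $H$ or $H_Y$ with $|w|\le C_2|v|$. Perturb the path of Theorem \ref{T:branch} so that its interior avoids these points, and continue (\ref{E:equal}) along it. By our choice of $v$, the right side is holomorphic at $u_*$. So is every term on the left, except those with $w\in\CA(X,X)v$.

An element of $\CA(X,X)$ preserves the positive constant term of $P_X$, and so it preserves $P_X$. Thus $\phi(w,\cdot)=\phi(v,\cdot)$ for each of the remaining terms. The change in $B_X$ around $u_*$ is therefore a positive multiple of the change in $\phi(v,\cdot)$, which is nonzero. This is a contradiction.

Hence some isomorphism carries $P_X$ to $cP_Y$, where necessarily $c>0$. Comparing the coefficients of $N^g$ in the two expansions gives $\log c=0$.
\end{proof}

We recall from Whitney \cite{Wh} that a subdivision of a $3$-connected graph is determined up to isomorphism by its cycle matroid.

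\begin{proof}[Proof of Theorem \ref{T:main} and Corollary \ref{C:single}]
Suppose that $X$ is $3$-connected, that $Y$ has no leaves, and that condition (1) of Theorem \ref{T:general} holds. By Theorem \ref{T:CV} and Whitney's theorem, contracting the bridges of $Y$ gives $X$. A bridge of $Y$ would have cycles on both sides, so that the matroid of $X$ would be disconnected. Hence $Y\cong X$, and this includes Theorem \ref{T:main}.

It also gives the inequality of the corollary for each fixed $Y$, with $k$ and $N_0$ depending on $Y$. There are only finitely many $3$-connected graphs whose genus is at most that of $X$, and Lemma \ref{L:basic}(e) handles all graphs of larger genus at once.
\end{proof}

To treat the remaining graphs we use the group action on $X_\ell$.

\begin{lemma}\label{L:three}
If $X$ has genus at least two and no leaves, and $\ell$ is an odd prime, then $X_\ell$ is a subdivision of a $3$-connected graph.
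\end{lemma}

\begin{proof}
Suppressing vertices of degree two, we may assume that all degrees are at least three. The deck group $G$ is noncyclic, has odd order and acts freely, so no nontrivial element preserves a set of one or two vertices. No cycle of $X_\ell$ has its edges in distinct $G$-orbits, because its image would be a nonzero element of $\ell H$ with entries in $\{0,\pm1\}$. In particular, $X_\ell$ is simple.

The group $G$ fixes a node of the tree of blocks and cut vertices, and this node must be a block. Any part of $X_\ell$ hanging from a vertex of that block would contain a cycle and share no edge with its translates, which we have seen is impossible. So $X_\ell$ is $2$-connected.

Likewise, $G$ fixes a node of Tutte's canonical decomposition of $X_\ell$ into bonds, cycles and $3$-connected graphs \cite{Tu}. Since $G$ acts freely on the vertices of this node, it is neither a bond nor a cycle. A part attached along one of its virtual edges would again contain a cycle and share no edge with its translates. So there are no virtual edges, and $X_\ell$ is $3$-connected.
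\end{proof}

\begin{proof}[Proof of Theorem \ref{T:all}]
By Lemma \ref{L:three}, Theorems \ref{T:general} and \ref{T:CV}, and Whitney's theorem, we may identify $X_\ell$ with $Y_\ell$. An automorphism of order $\ell$ which fixes a vertex also fixes its neighbors, since there are fewer than $\ell$ of them, and so would be trivial. Thus vertex stabilizers have order prime to $\ell$. If $X$ has genus $g$, then an orbit has fewer than $\ell^{g+1}$ vertices. It follows that the deck group of $X_\ell\to X$ is a Sylow $\ell$-subgroup of the automorphism group, and the same holds for the deck group of $Y_\ell\to Y$. These two subgroups are conjugate, so the quotients $X$ and $Y$ are isomorphic.
\end{proof}

\begin{remark}
The proof does not give values for $k$ and $N_0$ in Corollary \ref{C:single}. We also leave open whether $P_X$ determines every graph without leaves, which would make the first cover in Theorem \ref{T:all} unnecessary when $g\ge3$.
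\end{remark}

\section{Examples}

We end with two computations and a consequence for cyclic covers. For a cycle $C$, write $x_C=2-z^C-z^{-C}$.

\subsection{The Complete Graph on Four Vertices}

For $X=K_4$, formula (\ref{E:forman}) gives $P=3\sum x_C+\sum x_{C'}$, where $C$ runs over the four triangles and $C'$ over the three quadrilaterals. Six characters of order two give $P=32$ and the seventh gives $P=48$, so
\[|K(X_2)|=16\cdot 2^{-3}\cdot32^6\cdot48=3\cdot2^{35}.\]
By Theorem \ref{T:main}, no other graph without leaves shares infinitely many terms of the sequence $|K(X_N)|=16,\ 3\cdot2^{35},\ldots$.

\subsection{Graphs with Three Loops}

A bouquet of three loops and a path on three vertices with a loop at each vertex both have the lattice of flows $\ZZ^3$ and trivial critical group. Their Laplacian polynomials are
\[x_1+x_2+x_3\qquad\text{and}\qquad x_1+x_2+x_3+x_1x_2+x_2x_3+2x_1x_3+x_1x_2x_3.\]
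These have different numbers of monomials in $z$. By Theorem \ref{T:general}, the critical groups of their homology covers have different orders for all large $N$. So these orders form a strictly finer invariant than the lattice in Theorem \ref{T:CV}.

\subsection{Cyclic Covers and Towers}

Let $\ell$ be a prime. The graph $X_\ell$ has $n=(\ell^g-1)/(\ell-1)$ quotients $X'$ which are cyclic covers of $X$ of degree $\ell$. Grouping the characters in Lemma \ref{L:basic}(a) by their kernels gives the Kani--Rosen relation
\[|K(X_\ell)|\cdot|K(X)|^{n-1}=\ell^{\,n-g}\prod_{X'}|K(X')|.\]
Hence a $3$-connected graph is determined by $|K(X)|$ together with the unordered lists of the numbers $|K(X')|$ for infinitely many $\ell$. Taking instead $N=\ell^j$ for a single prime $\ell$, we see that it is also determined by the numbers of spanning trees in its maximal abelian pro-$\ell$ tower.

\begin{thebibliography}{99}

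\bibitem{Ar} I. V. Artamkin, \emph{The discrete Torelli theorem}, Sb. Math. \textbf{197} (2006), 1109--1120.

\bibitem{BHN} R. Bacher, P. de la Harpe, and T. Nagnibeda, \emph{The lattice of integral flows and the lattice of integral cuts on a finite graph}, Bull. Soc. Math. France \textbf{125} (1997), 167--198.

\bibitem{BN} M. Baker and S. Norine, \emph{Riemann--Roch and Abel--Jacobi theory on a finite graph}, Adv. Math. \textbf{215} (2007), 766--788.

\bibitem{BV} J. Booher and J. F. Voloch, \emph{Recovering algebraic curves from $L$-functions of Hilbert class fields}, Res. Number Theory \textbf{6} (2020).

\bibitem{CV} L. Caporaso and F. Viviani, \emph{Torelli theorem for graphs and tropical curves}, Duke Math. J. \textbf{153} (2010), 129--171.

\bibitem{CJK} G. Chinta, J. Jorgenson, and A. Karlsson, \emph{Zeta functions, heat kernels, and spectral asymptotics on degenerating families of discrete tori}, Nagoya Math. J. \textbf{198} (2010), 121--172.

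\bibitem{CR} R. Cori and D. Rossin, \emph{On the sandpile group of dual graphs}, European J. Combin. \textbf{21} (2000), 447--459.

\bibitem{Fo} R. Forman, \emph{Determinants of Laplacians on graphs}, Topology \textbf{32} (1993), 35--46.

\bibitem{Fr} D. Fried, \emph{Cyclic resultants of reciprocal polynomials}, Holomorphic Dynamics, Lecture Notes in Math. 1345, Springer, 1988, 124--128.

\bibitem{GS} I. M. Gel'fand and G. E. Shilov, \emph{Generalized Functions, Vol. 1}, Academic Press, 1964.

\bibitem{GM} D. B. Glass and C. Merino, \emph{Critical groups of graphs with dihedral actions}, arXiv:1304.6011.

\bibitem{Gr} S. Griffith, \emph{A Torelli theorem for graph isomorphisms}, arXiv:2112.07009.

\bibitem{KR} E. Kani and M. Rosen, \emph{Idempotent relations and factors of Jacobians}, Math. Ann. \textbf{284} (1989), 307--327.

\bibitem{KS} M. Kontsevich and Y. Soibelman, \emph{Holomorphic Floer theory I: exponential integrals in finite and infinite dimensions}, arXiv:2402.07343.

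\bibitem{LL} D. Labib and A. Lei, \emph{Recovering Laplacian lattices from $L$-functions of graphs}, arXiv:2608.29981.

\bibitem{Mi} K. Mizuno, \emph{Brauer--Kuroda relations for ramified graph covers}, arXiv:2609.25111.

\bibitem{Ph} F. Pham, \emph{Vanishing homologies and the $n$ variable saddlepoint method}, Proc. Sympos. Pure Math. \textbf{40}, Part 2 (1983), 319--333.

\bibitem{Pi} J. Pila, \emph{O-minimality and the Andr\'e--Oort conjecture for $\CC^n$}, Ann. of Math. \textbf{173} (2011), 1779--1840.

\bibitem{PW} J. Pila and A. J. Wilkie, \emph{The rational points of a definable set}, Duke Math. J. \textbf{133} (2006), 591--616.

\bibitem{PZ} J. Pila and U. Zannier, \emph{Rational points in periodic analytic sets and the Manin--Mumford conjecture}, Rend. Lincei Mat. Appl. \textbf{19} (2008), 149--162.

\bibitem{Ri} M. Riesz, \emph{L'int\'egrale de Riemann--Liouville et le probl\`eme de Cauchy}, Acta Math. \textbf{81} (1949), 1--223.

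\bibitem{Ru} R. Rueckriemen, \emph{Recovering quantum graphs from their Bloch spectrum}, arXiv:1101.6002.

\bibitem{SW} Y. Su and D. G. Wagner, \emph{The lattice of integer flows of a regular matroid}, J. Combin. Theory Ser. B \textbf{100} (2010), 691--703.

\bibitem{Tu} W. T. Tutte, \emph{Connectivity in Graphs}, University of Toronto Press, 1966.

\bibitem{Wh} H. Whitney, \emph{2-isomorphic graphs}, Amer. J. Math. \textbf{55} (1933), 245--254.

\end{thebibliography}

\end{document}
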